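\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmnonum}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\two}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\word}{\operatorname{word}}
\newcommand{\supp}{\operatorname{supp}}

\title[Homogeneous Heyting Algebras and Lattices without Generics]
{The Universal Homogeneous Heyting Algebra and Lattice Have No Generic
Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we prove that every conjugacy class is meager in the
automorphism group of the Fra\"iss\'e limit of the finite Heyting algebras.
This gives a negative answer to Yamamoto's question of whether the group has
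ample generics. The proof describes the open subsets of the group by finite
graphs whose vertices and edges are partially ordered. A cofinal family of
these graphs have two extensions which cannot be realized together in a locally
finite algebra. We also prove that every conjugacy class is meager in the
automorphism group of the Fra\"iss\'e limit of the finite lattices. By
contrast, the limits of the finite Boolean algebras and of the finite posets
are known to have generic automorphisms.
\end{abstract}

\maketitle


\section{Introduction}

Automorphism groups of countable homogeneous structures are a meeting point of
model theory and topological dynamics, and one of the first things one asks
about such a group is how large its conjugacy classes are. Following Truss
\cite{truss}, an automorphism is called {\em generic} if its conjugacy class is
comeager. A Polish group $G$ has {\em ample generics} if the action of $G$ on
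$G^n$ by simultaneous conjugation has a comeager orbit for every $n \ge 1$.
Kechris and Rosendal \cite{KR} showed that ample generics imply the small index
property and automatic continuity.

Several classical ordered structures have generic automorphisms. This was
proved for the rationals by Truss \cite{truss}, for the random poset by Kuske
and Truss \cite{KT}, and for the countable atomless Boolean algebra by Kechris
and Rosendal \cite{KR}. In the last case the group is the homeomorphism group
of the Cantor space. Its generic element was described by Akin, Glasner and
Weiss \cite{AGW} and, in terms of finite digraphs, by Bernardes and Darji
\cite{BD}. Kwiatkowska \cite{kwa} proved that this group has ample generics.

The intuitionistic counterpart of the atomless Boolean algebra is the
Fra\"iss\'e limit $\HH$ of the nontrivial finite Heyting algebras. It exists by
the amalgamation theorem of Maksimova \cite{mak}, and it is the only nontrivial
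existentially closed Heyting algebra which is countable and locally finite
\cite{dar}. Its dual is a partially ordered Cantor space. Yamamoto \cite{Y1}
showed that $\Aut(\HH)$ is simple and is neither amenable nor Roelcke
precompact. In \cite{Y2} he established the strong small index property, and
observed that the usual route to ample generics, the extension property for
partial automorphisms, is not available for finite Heyting algebras. That paper
closes with the question, which he calls an important one, of whether
$\Aut(\HH)$ has ample generics nevertheless.

We show that the answer is negative, and that the failure occurs already for a
single automorphism. We obtain the same conclusion for the Fra\"iss\'e limit
$\LL$ of the finite lattices, for which we refer to Goldstern \cite{gold} and
to Abogatma and Truss \cite{AT}. As far as we know, the existence of a generic
automorphism had not been decided for either structure.

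\begin{thmnonum}
Every conjugacy class of $\Aut(\HH)$ is meager, and so is every conjugacy class
of $\Aut(\LL)$.
\end{thmnonum}

It follows that, in both groups, every simultaneous conjugacy class of
$n$-tuples is meager for every $n \ge 1$. The same holds in every open
subgroup, so naming finitely many constants does not produce generics.

Here is the idea of the proof for $\HH$. Finitely many conditions on an
automorphism make the points of the dual space behave like tapes on which a
binary sequence is being written from left to right; moving up in the order
writes more letters. Whatever finitely many further conditions are imposed, we
can attach to the tapes either of two finite automata. Each automaton by itself
can be driven from any state to any other within one block of letters, and this
keeps the algebra locally finite. When both read the same tape, however, the
pairs of states that can be reached at the end of a block reveal the pair of
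states at its beginning. Repeating this over many blocks gives arbitrarily long
chains in a fixed finite poset, much as in the Rieger--Nishimura ladder
\cite{nish}. Thus the weak amalgamation condition of Ivanov \cite{ivanov} and
of Kechris and Rosendal \cite{KR} fails. For $\LL$ the obstruction is simpler,
and comes from Day's doubling construction \cite{day}.

Section~2 introduces ordered graphs and proves a realization theorem for them.
The two automata are built in Section~3. In Section~4 we show that they are
incompatible and deduce the result for $\HH$. Section~5 treats lattices.


\section{Ordered Graphs and a Realization Theorem}

We start with the category argument used for both structures. It is the easy
half of the weak amalgamation criterion of \cite{ivanov} and \cite{KR}.

\begin{lem}\label{category}
Suppose that a Polish group $G$ has a nonmeager conjugacy class. Then there is
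a nonempty open set $O \subset G$ with the following property. For every
nonempty open $U_0 \subset O$ and every open subgroup $H$ of $G$, there is a
nonempty open $U \subset U_0$ such that any two nonempty open subsets of $U$
contain elements which are conjugate by an element of $H$.
\end{lem}

\begin{proof}
Let $C$ be a nonmeager class. As $G$ is second countable, there is a nonempty
open $O$ such that $C$ is nonmeager in each nonempty open subset of $O$. Since
$H$ has countable index, $C$ is a countable union of $H$-conjugacy classes. One
of them is nonmeager in $U_0$, and so is dense in a nonempty open
$U \subset U_0$.
\end{proof}

A map $f : X \to Y$ between posets is a {\em p-morphism} if it preserves the
order and, whenever $f(x) \le y$, there is $x' \ge x$ with $f(x') = y$. We do
not require $f$ to be onto; its range is always an upset of $Y$. Compositions
of p-morphisms are p-morphisms. If $f$ is a surjective p-morphism and $f'f$ is
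a p-morphism, then so is $f'$. To {\em raise} an element of a poset means to
replace it by an element greater than or equal to it.

Let $\XX$ be the Esakia space of $\HH$, that is, the space of its prime filters
ordered by inclusion. By Esakia duality (see \cite{esakia} and
\cite[Section~2]{Y2}), we may identify $\Aut(\HH)$ with the group $G$ of those
homeomorphisms of $\XX$ which are order automorphisms. A {\em labeling} is a
continuous p-morphism of $\XX$ onto a finite poset. Labelings are dual to
embeddings of finite algebras into $\HH$. Hence the sets
$\{g \in G : \varphi g = \psi\}$, where $\varphi$ and $\psi$ are labelings,
form a basis for the topology of $G$. Moreover, the local finiteness,
universality and homogeneity of $\HH$ take the following form:
\begin{itemize}
\item[(X1)] Any finitely many labelings factor through a single labeling.
\item[(X2)] Every nonempty finite poset is the range of a labeling.
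\item[(X3)] If $\varphi$ and $\psi$ are labelings onto the same poset, then
  $\varphi g = \psi$ for some $g \in G$.
\end{itemize}
From (X2) and (X3) we obtain:
\begin{itemize}
\item[(X4)] If $\varphi : \XX \to P$ is a labeling and $f$ is a p-morphism of a
  finite poset $Q$ onto $P$, then $\varphi = f\psi$ for some labeling
  $\psi : \XX \to Q$.
\end{itemize}
Nothing else about $\HH$ will be needed.

An {\em ordered graph} $\Gamma = (V,E,s,t)$ consists of nonempty finite posets
$V$ and $E$ of vertices and edges, and p-morphisms $s,t : E \to V$ giving the
source and the target of an edge. We call $\Gamma$ {\em full} if $s$ and $t$
are onto. A {\em path} $x$ on an interval $I \subset \Z$ has a vertex $x_i$ at
each position $i \in I$, and an edge from $x_i$ to $x_{i+1}$ whenever
$i, i+1 \in I$. The paths on $I$ are ordered coordinatewise, on both vertices
and edges. We write $\Sigma(\Gamma)$ for the poset of paths on $\Z$.

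\begin{lem}\label{lift}
If $J \subset I$ are nonempty intervals, then restriction from paths on $I$ to
paths on $J$ is a p-morphism. It is onto if $\Gamma$ is full.
\end{lem}

\begin{proof}
Let $x$ be a path on $I$ and let $x'$ be a path on $J$ above $x|_J$. Suppose
that $i = \max J$ and that $e$ is the edge of $x$ leaving position $i$. Since
$s(e) \le x'_i$, there is $e' \ge e$ with $s(e') = x'_i$, and then
$t(e') \ge x_{i+1}$. Continue in this way to the right, and use $t$ to do the
same to the left. In a full graph every path can be prolonged in both
directions.
\end{proof}

For a full ordered graph $\Gamma$ and a labeling $\eps : \XX \to E$, put
$$
U(\Gamma,\eps) = \{g \in G : s\eps g = t\eps\}.
$$
This set is open, and it is nonempty by (X3). Such sets form a basis. Indeed,
given $g \in G$ and a labeling $\varphi : \XX \to V$, (X1) provides a labeling
$\eps$ and surjective p-morphisms $s,t$ with $\varphi = s\eps$ and
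$\varphi g = t\eps$. Then
$U(\Gamma,\eps) = \{g' : \varphi g' = \varphi g\}$.

A {\em system} $(X,\sigma,\omega)$ consists of a nonempty poset $X$, an order
automorphism $\sigma$ of $X$ and a map $\omega$ of $X$ onto a finite poset
$\Omega$, such that for every $r \ge 0$ the map
$$
x \mapsto (\omega(x), \omega(\sigma x), \ldots, \omega(\sigma^r x))
$$
is a p-morphism onto its range $W_r \subset \Omega^{r+1}$. We say that the
system {\em covers} $\Gamma$ by $f$ if $f : \Omega \to E$ is a surjective
p-morphism and $sf\omega\sigma = tf\omega$. For example, if $\Gamma$ is full,
then $\Sigma(\Gamma)$ is a system covering $\Gamma$: here $\sigma$ is the
shift, $\omega(x)$ is the edge of $x$ leaving position $0$, and $f$ is the
identity.

The next result is an ordered analogue of the realization of digraph maps by
homeomorphisms of the Cantor space in \cite[Section~2]{BD}.

\begin{thm}\label{realize}
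Let $\Gamma$ be full, let $\eps : \XX \to E$ be a labeling, and let
$(X,\sigma,\omega)$ cover $\Gamma$ by $f$. For every $r \ge 1$ there are a
labeling $\psi : \XX \to \Omega$ with $f\psi = \eps$ and a nonempty open set
$U' \subset U(\Gamma,\eps)$ such that, for all $g \in U'$, the map
$(\psi, \psi g, \ldots, \psi g^r)$ is a labeling onto $W_r$.
\end{thm}

\begin{proof}
The first projection $W_r \to \Omega$ is a surjective p-morphism. So are the
maps $\alpha, \beta : W_r \to W_{r-1}$ which delete the last and the first
coordinate, respectively. By (X4) there is a labeling
$\chi = (\chi_0,\ldots,\chi_r)$ onto $W_r$ with $f\chi_0 = \eps$. Put
$\psi = \chi_0$ and $U' = \{g : \alpha\chi g = \beta\chi\}$. This set is open,
and it is nonempty by (X3). For $g \in U'$ we have $\chi_i = \psi g^i$ for
$i \le r$, and
$s\eps g = sf\chi_1 = tf\chi_0 = t\eps$.
\end{proof}

Our systems will be periodic, in the following sense. Fix $N \ge 1$ and let $B$
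be the poset of paths of $\Gamma$ on $[0,N]$. A {\em block graph} over $\Gamma$
is an ordered graph $\Delta$ with $\Sigma(\Delta) \ne \emptyset$, together with
p-morphisms $\pi : V(\Delta) \to V$ and $\kappa : E(\Delta) \to B$ such that
$$
\pi(s(e)) = \kappa(e)_0 \quad \text{and} \quad \pi(t(e)) = \kappa(e)_N
$$
for every edge $e$. The {\em suspension} of $\Delta$ is the poset
$\{0,\ldots,N-1\} \times \Sigma(\Delta)$, in which points with different first
coordinates are incomparable. Put $\sigma(i,z) = (i+1,z)$ for $i < N-1$, and
let $\sigma(N-1,z) = (0,z')$, where $z'$ is the shift of $z$. Put
$\omega(i,z) = (i,e)$, where $e$ is the edge of $z$ leaving position $0$. By
Lemma~\ref{lift} this is a system, and $\Omega$ is an upset of
$\{0,\ldots,N-1\} \times E(\Delta)$. Let $f(i,e)$ be the edge of $\kappa(e)$
leaving position $i$. Then $f$ is a p-morphism and
$sf\omega\sigma = tf\omega$. Thus the suspension covers $\Gamma$ provided that
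$f$ is onto.


\section{Two Block Graphs}

Let $\Lambda = \{*,0,1\}$, where $*$ lies below the incomparable elements $0$
and $1$, and let
$$
\Lambda_2 = \{(a,b) \in \Lambda^2 : a = * \text{ implies } b = *\}.
$$
With the two projections as $s$ and $t$, these posets form a full ordered graph
$\Gamma_\Lambda$. A {\em writable graph} is a full ordered graph $\Gamma$
together with a map $\lambda : V \to \Lambda$ such that
$(\lambda s, \lambda t)$ is a p-morphism of $E$ onto $\Lambda_2$. A vertex $w$
is {\em blank} if $\lambda(w) = *$, and {\em written} otherwise. We use the
same words for the positions of a path $x$, and call
$\lambda_i(x) = \lambda(x_i)$ the {\em letter} at position $i$.

Every position after a blank one is blank, and raising a path does not change
the letters at its written positions. Since $(*,*) \le (a,*)$ in $\Lambda_2$,
Lemma~\ref{lift} gives the following rule.
\begin{itemize}
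\item[(W)] If $i$ and $i+1$ are positions of a path $x$, position $i$ is blank
  and $a \in \two$, then there is $x' \ge x$ with $\lambda_i(x') = a$ and
  $\lambda_{i+1}(x') = *$.
\end{itemize}
By repeating (W) we can append any letters to those already written, and leave
the next position blank.

For the rest of this section we fix a writable graph $\Gamma$ and put
$d = |V|$. We first find a path along which writing has no effect far ahead.

\begin{lem}\label{stable}
There are a periodic path $\eta \in \Sigma(\Gamma)$ with all positions blank
and an integer $L \ge 1$ with the following property. If $x$ is a path on
$[m-L,m]$ which lies above the restriction of $\eta$, and $x_{m-L}$ is blank,
then $x_m = \eta_m$.
\end{lem}

\begin{proof}
Let the height of a vertex be the number of vertices strictly below it. There
is a blank vertex, every vertex has an outgoing edge, and edges with a blank
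source have a blank target. Hence there are closed paths of positive length
with all vertices blank. Choose one whose vertices have the largest mean
height; the maximum exists because a closed path decomposes into simple cycles.
Let $\ell$ be its length, let $\eta$ be its periodic extension, and put
$L = (d+1)\ell$. By maximality we have:

\smallskip
\noindent $(\dagger)$ A closed blank path lying above $\eta$, on an interval
whose length is a positive multiple of $\ell$, has the same vertices as $\eta$
on that interval.

\smallskip
Let $x$ be as in the statement. By Lemma~\ref{lift} it extends to a path on
$\Z$ above $\eta$, and this path is blank from position $m-L$ on. Two of the
vertices $x_{m-i\ell}$, $1 \le i \le d+1$, coincide. So $(\dagger)$ gives
$x_{m-i\ell} = \eta_m$ for some such $i$. Likewise $x_{m+j\ell} = \eta_m$ for
some $j \ge 1$. Now apply $(\dagger)$ to $[m-i\ell, m+j\ell]$.
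\end{proof}

Fix such $\eta$ and $L$. Choose $n > d+2$ with $2^{n-d-2} \ge n$, and a
surjection
$$
\iota : \two^n \to \{1,\ldots,n\}
$$
such that $\iota(u)$ depends only on $u_{d+2},\ldots,u_{n-1}$. For
$y,u \in \two^n$ put
$$
F(y,u) = (u_1, \ldots, u_{n-1},\ u_n + y_{\iota(u)}),
$$
with addition modulo $2$. For each $y$, the map $F(y,\cdot)$ is a permutation
of $\two^n$. Finally, let $N \ge n+1+L$ be a multiple of the period of $\eta$,
and let $B$ be the poset of paths of $\Gamma$ on $[0,N]$. For $\gamma \in B$,
let $\word(\gamma)$ be the word formed by the letters at the written positions
among $1,\ldots,n$.

Our first automaton is deterministic: it passes from the state $y$ to the state
$F(y,u)$ on reading the word $u$. For $j \in \{0,\ldots,N-1\}$, let $V_j$ be
the set of vertices $w \ge \eta_j$. Let $B_j$ be the set of paths in $B$ which
lie above $\eta|_{[j,j+N]}$, translated to $[0,N]$. By Lemma~\ref{stable},
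\begin{equation}\label{quiet}
\gamma \in B_j \text{ and } \lambda_{n+1}(\gamma) = *
\quad \Longrightarrow \quad \gamma_N = \eta_j .
\end{equation}

We define a graph $\cR_j$ as follows. Its vertices are the binary words of
length less than $n$, including the empty word, and the pairs
$(w,y) \in V_j \times \two^n$. Words are ordered by extension. A word lies
below $(w,y)$ if it is a prefix of $y$, and $(w,y) \le (w',y')$ if $w \le w'$
and $y = y'$. Put $\pi(a) = \eta_j$ for a word $a$, and $\pi(w,y) = w$. The
edges are the pairs $(v,\gamma)$ with $v$ a vertex, $\gamma \in B_j$ and
$\pi(v) = \gamma_0$, ordered coordinatewise. Put $s(v,\gamma) = v$,
$\kappa(v,\gamma) = \gamma$ and
$$
t(v,\gamma) =
\begin{cases}
\word(\gamma) & \text{if } \lambda_n(\gamma) = *,\\
\big(\gamma_N, F(y,\word(\gamma))\big)
  & \text{if } \lambda_n(\gamma) \ne * \text{ and } v = (\gamma_0,y).
\end{cases}
$$
This covers all cases: since $\eta_j$ is blank, $v$ is a pair whenever
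$\gamma_0$ is written.

\begin{lem}\label{recorder}
$\cR_j$ is a block graph over $\Gamma$. It has a least edge $o_j$, and $o_j$ is
a loop.
\end{lem}

\begin{proof}
The least edge consists of the empty word and the least element of $B_j$, and
it is a loop. All four maps preserve the order, and
$\pi t(v,\gamma) = \gamma_N$ by \eqref{quiet}. It is clear that $\pi$ is a
p-morphism. Hence, whenever we raise $\gamma$, we can raise $v$ so as to obtain
an edge again. By Lemma~\ref{lift} the same is true with the roles of $v$ and
$\gamma$ exchanged. So $\kappa$ and $s$ are p-morphisms.

It remains to reach a given vertex $v^* \ge t(v,\gamma)$ as a target by raising
$(v,\gamma)$. If position $n$ is written, then $v^* = (w,y')$, and it suffices
to raise $\gamma$ to a path ending at $w$. Suppose that position $n$ is blank.
By (W) we can make position $0$ written without changing $\word(\gamma)$, so we
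may assume that $v = (\gamma_0,y)$. If $v^*$ is a word, write its missing
letters by (W). If $v^* = (w,y')$, let $u$ satisfy $F(y,u) = y'$. Then $u$
extends $\word(\gamma)$. Write the missing letters of $u$, leaving position
$n+1$ blank. By \eqref{quiet} the resulting path still ends at
$\eta_j \le w$, and so it can be raised to a path ending at $w$.
\end{proof}

Our second automaton is nondeterministic and carries one bit. Unlike the first,
it is defined over every path of $\Gamma$. Let $B^0$ be the set of
$\gamma \in B$ in which position $1$ is blank. We define a graph $\cD$ whose
vertices are the elements of $B^0$ and the pairs $(w,q) \in V \times \Lambda$
such that $q \ne *$ if $w$ is written. Each of these two sets has its
coordinatewise order, and for $\gamma \in B^0$ we declare that
$$
\gamma \le (w,q) \iff \text{there is } \gamma' \in B \setminus B^0
\text{ with } \gamma' \ge \gamma \text{ and } \gamma'_N = w.
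$$
By Lemma~\ref{lift} this is a partial order. Put $\pi(\gamma) = \gamma_N$ and
$\pi(w,q) = w$. Note that if $\pi(v)$ is written, then $v = (w,q)$ with
$q \in \two$.

Order the set $\{*,2,\ldots,d+1\}$ so that $*$ is least and the other elements
are pairwise incomparable. An edge of $\cD$ is a quadruple $(v,\gamma,c,\xi)$
consisting of a vertex $v$, a path $\gamma \in B$ with $\gamma_0 = \pi(v)$, a
{\em mark} $c \in \{*,2,\ldots,d+1\}$ and an {\em output} $\xi \in \Lambda$,
subject to two conditions:
\begin{itemize}
\item[(E1)] If $\gamma \in B^0$, then $c = \xi = *$. If $\gamma_N$ is written,
  then $\xi \ne *$.
\item[(E2)] If $c \ne *$, then position $c-1$ is written, so that
  $v = (\gamma_0,q)$ with $q \in \two$, and at least one of the following
  holds:
  \begin{itemize}
  \item[(a)] $\lambda_c(\gamma) = 0$;
  \item[(b)] $\xi = q$;
  \item[(c)] $\xi \ne *$ and $\lambda_n(\gamma) = 0$;
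  \item[(d)] $\xi = \lambda_c(\gamma) = *$, and there is $\gamma' \ge \gamma$
    with $\lambda_c(\gamma') = 0$ and $\gamma'_N = \gamma_N$.
  \end{itemize}
\end{itemize}
An edge with $c \ne *$ which satisfies (d) is called {\em pending}. The
{\em word} of an edge is $\word(\gamma)$; for a pending edge it has length
$c-1$. Edges are ordered coordinatewise. The maps $s$ and $\kappa$ are the
first two projections, and
$$
t(v,\gamma,c,\xi) =
\begin{cases}
\gamma & \text{if } \gamma \in B^0,\\
(\gamma_N,\xi) & \text{otherwise.}
\end{cases}
$$

\begin{lem}\label{register}
$\cD$ is a block graph over $\Gamma$, and its suspension covers $\Gamma$.
\end{lem}

\begin{proof}
All four maps preserve the order, and $\pi t(v,\gamma,c,\xi) = \gamma_N$. Let
$w' \ge \pi(v)$. If $v = (w,q)$, then $v$ lies below $(w',0)$ or $(w',1)$. If
$v \in B^0$, raise it to a path $\gamma'$ ending at $w'$; then either
$\gamma' \in B^0$ or $v \le (w',0)$. So $\pi$ is a p-morphism.

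Let $e = (v,\gamma,c,\xi)$ be an edge. Observe that each of (a), (b) and (c)
persists when the coordinates of $e$ are raised. Suppose that $v' \ge v$,
$\gamma' \ge \gamma$ and $\pi(v') = \gamma'_0$. If $\gamma' \in B^0$, then
$(v',\gamma',*,*)$ is an edge above $e$. Otherwise $v' = (\gamma'_0,q)$ with
$q \in \two$, and $(v',\gamma',c,\xi')$ is an edge above $e$, where
$\xi' = \xi$ if $\xi \ne *$, and $\xi' = q$ if $\xi = *$. Given either one of
$v'$ and $\gamma'$, we can find the other. Hence $s$ and $\kappa$ are
p-morphisms.

Now let $v^* \ge t(e)$. In the rest of this paragraph, $v$ is raised along with
$\gamma$ without further mention. Suppose first that $\gamma \in B^0$, so that
$c = \xi = *$. If $v^* \in B^0$, replace $\gamma$ by $v^*$. If
$v^* = (w,\xi^*)$, replace $\gamma$ by a path witnessing $\gamma \le v^*$, and
replace $\xi$ by $\xi^*$. Suppose next that $\gamma \notin B^0$, so that
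$v^* = (w,\xi^*)$. If $e$ is pending, replace $\gamma$ by the path $\gamma'$ in
(d). This gives an edge above $e$ which has the same target and satisfies (a).
We may therefore assume that $c = *$ or that one of (a), (b), (c) holds. Now
raise $\gamma$ to a path ending at $w$, and replace $\xi$ by $\xi^*$. In every
case we obtain an edge above $e$ with target $v^*$. So $t$ is a p-morphism.

Finally, cut an arbitrary path in $\Sigma(\Gamma)$ into blocks of length $N$.
Give each block the mark $*$, and give it the output $*$ or $0$ according to
whether or not it belongs to $B^0$. Since $t$ does not depend on the first
coordinate of an edge, these data determine a path in $\Sigma(\cD)$. Hence
$\Sigma(\cD) \ne \emptyset$ and the map $f$ of the suspension is onto.
\end{proof}

\begin{lem}\label{moves}
Let $e = ((\gamma_0,q),\gamma,c,*)$ be an edge of $\cD$ with $\gamma_0$
written.
\begin{itemize}
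\item[(i)] If position $1$ is blank, then there is a pending edge above $e$.
\item[(ii)] Suppose that position $n$ is blank. Let $u \in \two^n$ extend
  $\word(\gamma)$ and let $q' \in \two$. If $e$ is pending, $q' \ne q$ and
  $u_c = u_n = 1$, then no edge above $e$ has word $u$ and output $q'$. In all
  other cases there is such an edge in which position $n+1$ is blank.
\end{itemize}
\end{lem}

\begin{proof}
(i) Here $c = *$. Put $\gamma^1 = \gamma$. For $1 \le i \le d+1$, use (W) to
choose $\gamma^{i+1} \ge \gamma^i$ with the letter $0$ at position $i$ and with
position $i+1$ blank. The $d+1$ vertices
$\gamma^2_N \le \cdots \le \gamma^{d+2}_N$ are not all distinct, so
$\gamma^i_N = \gamma^{i+1}_N$ for some $2 \le i \le d+1$. For a suitable $v'$,
the edge $(v',\gamma^i,i,*)$ is pending and lies above $e$.

\smallskip
\noindent (ii) In the first case such an edge would have the same $c$ and $q$
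as $e$, and would violate all of (a)--(d). In the other cases, write the
missing letters of $u$ to obtain $\gamma' \ge \gamma$ with position $n+1$
blank, and consider $((\gamma'_0,q),\gamma',c,q')$. It satisfies (E1). If
$c \ne *$ and $e$ is not pending, then $e$ satisfies (a), and so does the new
quadruple. If $e$ is pending, then $u_c = 0$, $q' = q$ or $u_n = 0$, which
gives (a), (b) or (c).
\end{proof}


\section{Conjugacy Classes of the Heyting Algebra}

We now show that the two automata cannot read the same tape.

\begin{thm}\label{incompatible}
Let $\Gamma$ be a writable graph, let $\eps : \XX \to E$ be a labeling, and put
$\bar\lambda = \lambda s\eps$. There are nonempty open sets
$U_1, U_2 \subset U(\Gamma,\eps)$ such that
$hU_1h^{-1} \cap U_2 = \emptyset$ for every $h \in G$ with
$\bar\lambda h = \bar\lambda$.
\end{thm}

\begin{proof}
We keep the notation of Section~3.

\smallskip
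\noindent {\em Step 1: The two open sets.}
Form the disjoint union of the system $\Sigma(\Gamma)$ and the suspensions of
$\cR_0,\ldots,\cR_{N-1}$. Write the points of the suspension of $\cR_j$ as
$(j,i,z)$, and their $\omega$-values as $(j,i,e)$. Add new minimal points
$r_m$, for $m \in \Z/N\Z$, both to this poset and to its poset of
$\omega$-values, placing $r_m$ below $(j,i,\cdot)$ exactly when
$i + j \equiv m \pmod N$. Put $\sigma(r_m) = r_{m+1}$ and $\omega(r_m) = r_m$.
The result is still a system, because $r_m$ lies below every point whose
$\omega$-value lies above $r_m$. Let $f(r_m)$ be the edge of $\eta$ leaving
position $m$. Then $f$ preserves the order, by the definition of $B_j$. It is
still a p-morphism, because $r_j \le (j,0,o_j)$ and these two elements have the
same image. It is onto, thanks to the summand $\Sigma(\Gamma)$. So this system
covers $\Gamma$. The points $r_m$ will be used to align the blocks of the two
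automata.

Apply Theorem~\ref{realize} with $r = N$ to this system and to the suspension
of $\cD$. We obtain labelings $\psi_1, \psi_2$ and open sets $U_1, U_2$,
respectively. Suppose, for a contradiction, that $g \in U_1$,
$hgh^{-1} \in U_2$ and $\bar\lambda h = \bar\lambda$. Replace $\psi_2$ by
$\psi_2 h$. Then, for $\nu = 1,2$, the map
$(\psi_\nu, \psi_\nu g, \ldots, \psi_\nu g^N)$ takes its values in the set
$W_N$ of the corresponding system, and
\begin{equation}\label{same}
\lambda s f \psi_\nu = \bar\lambda .
\end{equation}

\smallskip
\noindent {\em Step 2: Aligning the blocks.}
Choose a point of $\XX$ whose $\psi_1$-value is $r_0$. After applying a
suitable $g^i$ with $0 \le i < N$, we have a point whose $\psi_2$-value has the
form $(0,e)$ and whose $\psi_1$-value is some $r_j$. Raise it to a point $p_*$
with $\psi_1(p_*) = (j,0,o_j)$, and let
$$
Z = \{p \in \XX : p \ge p_*\}.
$$
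From now on all points are taken in $Z$. For $p \in Z$ and $k \ge 0$ we can
write
$$
\psi_1(g^{kN}p) = (j,0,e_k(p)) \quad \text{and} \quad
\psi_2(g^{kN}p) = (0,e'_k(p)),
$$
where $(e_k(p))_k$ and $(e'_k(p))_k$ are the edges of paths in $\cR_j$ and in
$\cD$. Each $e'_k$ is a p-morphism from $Z$ to $E(\cD)$, since the range of
$\psi_2$ is an upset of $\{0,\ldots,N-1\} \times E(\cD)$.

Put $\lambda_i(p) = \bar\lambda(g^ip)$. By \eqref{same}, the paths
$\kappa(e_k(p))$ and $\kappa(e'_k(p))$ both carry the letters
$\lambda_{kN}(p), \ldots, \lambda_{kN+N}(p)$. In particular they have the same
word, which we call the {\em $k$-th word} of $p$. Since
$g \in U(\Gamma,\eps)$, each map $(\lambda_i,\lambda_{i+1})$ is a p-morphism to
$\Lambda_2$. Thus (W) holds for points just as it does for paths.

Say that $p$ {\em has reached $k$} if $\lambda_{kN}(p) \ne *$. In that case
$s(e'_k(p))$ and $s(e_k(p))$ are pairs, with second coordinates $q \in \two$
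and $y \in \two^n$. We call $S_k(p) = (q,y)$ the {\em $k$-th state} of $p$. It
does not change when $p$ is raised. If $p$ has also reached $k+1$, then
\begin{equation}\label{transition}
S_{k+1}(p) = (\xi, F(y,u)),
\end{equation}
where $\xi$ is the output of $e'_k(p)$ and $u$ is the $k$-th word of $p$.

Call $p$ {\em $k$-fresh} if it has reached $k$ and $\lambda_{kN+1}(p) = *$, and
{\em $k$-pending} if $e'_k(p)$ is pending. A $k$-pending point has reached $k$.
By (W), a point which has not reached $k$ lies below a $k$-fresh point. By (E1)
and Lemma~\ref{moves}(i), a $k$-fresh point lies below a $k$-pending point.

\smallskip
\noindent {\em Step 3: Recovering earlier states.}
By (X1), $\psi_1$ and $\psi_2$ factor through a labeling $\tau_0 : \XX \to P$.
Put $M = |P|$, and let $\tau : Z \to P$ be the restriction of
$\tau_0 g^{MN}$. This is a p-morphism. By downward induction on
$k = M,\ldots,1$ we assign to each $p \in Z$ a set $\rho_k(p)$ of states so
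that:
\begin{itemize}
\item[(R1)] $\rho_k(p)$ depends only on $\tau(p)$, and
  $\rho_k(p') \subset \rho_k(p)$ whenever $p \le p'$.
\item[(R2)] Each element of $\rho_k(p)$ equals $S_k(p')$ for some $p' \ge p$
  which has reached $k$.
\item[(R3)] If $p$ is $k$-fresh, then $S_k(p) \in \rho_k(p)$.
\end{itemize}

Let $\rho_M(p)$ consist of the states $S_M(p')$ of all points $p' \ge p$ which
have reached $M$. The value $\tau(p')$ determines whether $p'$ has reached $M$
and, if it has, determines $S_M(p')$. Since $\tau$ is a p-morphism, (R1) holds.
The other two properties are immediate.

Suppose that $\rho_{k+1}$ has been defined. Let $p$ have reached $k$, with
state $(q,y)$ and $k$-th word $a$. Assume that $a$ has length less than $n$ and
that $e'_k(p)$ has output $*$. Then $\rho_{k+1}(p)$ consists of all pairs
$(q',y')$ with $y'$ extending $a$, except that, if $e'_k(p)$ is pending with
mark $c$, exactly the following pairs are missing:
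\begin{equation}\label{missing}
\big(1-q,\ F(y,u)\big), \quad \text{where } u \text{ extends } a
\text{ and } u_c = u_n = 1 .
\end{equation}
Indeed, $F(y,\cdot)$ permutes the words of length $n$ which extend $a$. That
$\rho_{k+1}(p)$ contains nothing more now follows from (R2),
\eqref{transition} and Lemma~\ref{moves}(ii). Conversely, let $u$ extend $a$
and let $(q',F(y,u))$ be a pair which is not excluded. By
Lemma~\ref{moves}(ii) we can raise $p$ to a point which has not reached $k+1$
and whose edge $e'_k$ has word $u$ and output $q'$. Raise it further to a
$(k+1)$-fresh point, and apply \eqref{transition}, (R3) and (R1).

\smallskip
\noindent {\em Claim. If $p$ is $k$-pending, $\tilde p$ has reached $k$ and
$\tau(\tilde p) = \tau(p)$, then $S_k(\tilde p) = S_k(p)$.}

\smallskip
Let $(q,y)$, $a$ and $c$ be the state, the word and the mark of $p$ in block
$k$. Let $(\tilde q,\tilde y)$ and $\tilde a$ be the state and the word of
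$\tilde p$. By (R1), $\rho_{k+1}(p)$ and $\rho_{k+1}(\tilde p)$ are the same
set $R$. Consider the words $y'_1 \cdots y'_{n-1}$ with $(q',y') \in R$. By the
description above, they are exactly the extensions of $a$ of length $n-1$.
There is more than one of these, since $a$ has length $c-1 \le d$. Hence, by
(R2) and \eqref{transition}, $\tilde a$ has length less than $n-1$, and each of
these words extends $\tilde a$. Conversely, every extension of $\tilde a$ of
length $n-1$ occurs among them, by (W), (R3) and (R1). Therefore
$\tilde a = a$.

Both values of $q'$ occur in $R$. So, by (R2) and \eqref{transition}, the
output of $e'_k(\tilde p)$ is $*$, and the description of $\rho_{k+1}$ applies
to $\tilde p$ as well. Since the set \eqref{missing} is nonempty, $\tilde p$
must be $k$-pending. Its mark is $c$, because its word has length $c-1$.
Comparing the missing pairs for $p$ and for $\tilde p$, we obtain
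$\tilde q = q$ and
$$
\tilde y_{\iota(u)} = y_{\iota(u)} \quad
\text{whenever } u \text{ extends } a \text{ and } u_c = u_n = 1 .
$$
As $c \le d+1$, the coordinates $u_{d+2},\ldots,u_{n-1}$ are unrestricted, and
so $\iota(u)$ takes every value. Thus $\tilde y = y$, which proves the claim.

\smallskip
Now define
$$
\rho_k(p) = \{S_k(p^\circ) : p^\circ \text{ is $k$-pending and }
\tau(p^\circ) \ge \tau(p)\}.
$$
Property (R1) is clear, and (R3) holds because a $k$-fresh point lies below a
$k$-pending one. To prove (R2), let $p^\circ$ be as in the definition and
choose $p' \ge p$ with $\tau(p') = \tau(p^\circ)$. If $p'$ has reached $k$,
then $S_k(p') = S_k(p^\circ)$ by the claim. This already proves (R2) for all
points which have reached $k$. In particular,
$\rho_k(p^\circ) \subset \{S_k(p^\circ)\}$. If $p'$ has not reached $k$, choose
a $k$-fresh point $p'' \ge p'$. Then
$$
S_k(p'') \in \rho_k(p'') \subset \rho_k(p') = \rho_k(p^\circ),
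$$
so $S_k(p'') = S_k(p^\circ)$. This completes the induction.

\smallskip
\noindent {\em Step 4: The contradiction.}
The point $p_*$ has not reached $0$, because $\eta$ is blank. Hence there are
points $p_0 \le p_1 \le \cdots \le p_M$ in $Z$ such that $p_k$ is $k$-fresh.
Let $k < M$. By (R2), the set $\rho_{k+1}(p_{k+1})$ has at most one element. On
the other hand, above $p_k$ there are $(k+1)$-fresh points with either letter
at position $kN+1$. Their $(k+1)$-th states differ by \eqref{transition}, so
$\rho_{k+1}(p_k)$ has at least two elements. It follows from (R1) that
$$
\tau(p_0) < \tau(p_1) < \cdots < \tau(p_M).
$$
This is impossible, since $|P| = M$.
\end{proof}

\begin{thm}\label{heyting}
Every conjugacy class of $\Aut(\HH)$ is meager. In particular, $\Aut(\HH)$ does
not have ample generics.
\end{thm}

\begin{proof}
Suppose that some class is nonmeager, and let $O$ be given by
Lemma~\ref{category}. Choose $U_0 = U(\Gamma_0,\eps_0) \subset O$. If we
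replace $\Gamma_0$ by its coordinatewise product with $\Gamma_\Lambda$, and
$\eps_0$ by a lift provided by (X4), then $U_0$ only becomes smaller. So we may
assume that $\Gamma_0$ is writable. Let
$\bar\lambda = \lambda s\eps_0 : \XX \to \Lambda$. For every $g \in U_0$, the
map $(\bar\lambda, \bar\lambda g)$ is a labeling onto $\Lambda_2$.

Apply Lemma~\ref{category} to $U_0$ and to the open subgroup
$H = \{h : \bar\lambda h = \bar\lambda\}$. By shrinking the resulting set, we
may assume that it has the form $U = U(\Gamma,\eps)$, where $\bar\lambda$
factors through $s\eps$; say $\bar\lambda = \lambda' s\eps$. For $g \in U$ we
have $(\lambda' s, \lambda' t)\eps = (\bar\lambda, \bar\lambda g)$. Hence
$\Gamma$, with the map $\lambda'$, is writable. The two subsets of $U$ given by
Theorem~\ref{incompatible} now contradict the choice of $U$.
\end{proof}


\section{The Case of Lattices}

We regard lattices as structures in the language $\{\wedge,\vee\}$. The lattice
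$\LL$ is countable, locally finite and homogeneous, and it contains a copy of
every finite lattice \cite{gold}. We write $\langle Y \rangle$ for the
sublattice generated by a set $Y$. The following observation takes the place of
Theorem~\ref{realize}.

\begin{lem}\label{transfer}
Let $g \in \Aut(\LL)$, let $K$ be a finite sublattice of $\LL$, and put
$K^+ = \langle K \cup g(K) \rangle$. Let $A$ be a locally finite lattice having
$K^+$ as a sublattice, and let $\alpha \in \Aut(A)$ agree with $g$ on $K$. For
every finite sublattice $A_0$ of $A$ containing $K^+$, there are an embedding
$j : \langle A_0 \cup \alpha(A_0) \rangle \to \LL$ fixing $K^+$ pointwise and
an $f \in \Aut(\LL)$ such that $fj = j\alpha$ on $A_0$. In particular,
$f|_K = g|_K$.
\end{lem}

\begin{proof}
The domain of $j$ is finite, so $j$ exists by universality and homogeneity. By
homogeneity, the isomorphism $j\alpha j^{-1}$ of $j(A_0)$ onto
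$j(\alpha(A_0))$ extends to an automorphism $f$.
\end{proof}

We need two classical facts of lattice theory. The first is essentially
Whitman's argument that the free lattice on three generators is infinite; see
\cite[Chapter~I]{FJN}. Call three elements of a lattice a {\em free triple} if
$x \not\le y \vee z$ and $y \wedge z \not\le x$ for every ordering $x,y,z$ of
them.

\begin{lem}\label{whitman}
If a finite lattice contains a free triple, then it has elements
$p_1,p_2,q_1,q_2$ such that $p_1 \wedge p_2 \le q_1 \vee q_2$ and none of the
four lies in the interval $[p_1 \wedge p_2,\ q_1 \vee q_2]$.
\end{lem}

\begin{proof}
Suppose that there are no such elements. Given a free triple $x,y,z$, put
$$
x' = x \vee (y \wedge z), \quad y' = y \vee (x \wedge z), \quad
z' = z \vee (x \wedge y).
$$
Since $y' \vee z' = y \vee z$, we have $x' \not\le y' \vee z'$. If
$y' \wedge z' \le x'$, then by our supposition one of
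$$
y' \le x', \quad z' \le x', \quad y' \wedge z' \le x, \quad
y' \wedge z' \le y \wedge z
$$
holds. These imply $y \le x \vee z$, $z \le x \vee y$, $y \wedge z \le x$ and
$x \wedge z \le y$, respectively, all of which are false. By symmetry,
$x',y',z'$ is a free triple. As $x' > x$, iteration produces an infinite chain,
a contradiction.
\end{proof}

The second fact is Day's doubling construction \cite{day}; see also
\cite[Chapter~I]{FJN}.

\smallskip
{\it Let $D$ be an order-convex subset of a lattice $T$. Put
$T[D] = (T \setminus D) \cup (D \times \two)$ and let $\theta : T[D] \to T$ be
the natural projection. Declare that $x \le y$ if $\theta(x) \le \theta(y)$ and
it is not the case that $x \in D \times \{1\}$ and $y \in D \times \{0\}$. Then
$T[D]$ is a lattice and $\theta$ is a lattice homomorphism.}

\begin{thm}\label{lattice}
Every conjugacy class of $\Aut(\LL)$ is meager.
\end{thm}

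\begin{proof}
Suppose not, and let $O$ be given by Lemma~\ref{category}. We first find
$a,b,c \in \LL$ and a nonempty open $U_0 \subset O$ such that
\begin{equation}\label{indep}
a \vee b \le f(b), \quad f(a \vee c) \le c, \quad a \not\le b \vee c
\qquad \text{for all } f \in U_0.
\end{equation}
Take $g_0 \in O$, and place the lattice of all subsets of $\Z$ on top of $\LL$.
This ordinal sum is locally finite. It has an automorphism which acts as $g_0$
on $\LL$ and as translation by $1$ on sets. The sets $\{0\}$, $\{k : k < 0\}$
and $\{k : k > 0\}$ satisfy the three conditions for this automorphism. These
conditions are open, so Lemma~\ref{transfer} gives \eqref{indep}.

Let $H$ be the stabilizer of $a$, and let $U \subset U_0$ be given by
Lemma~\ref{category}. We may assume that $U = \{f : f|_K = g|_K\}$, where
$g \in \Aut(\LL)$ and $K$ is a finite sublattice containing $a$. An inequality
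between lattice terms in $a, f(a), \ldots, f^N(a)$ defines a clopen set of
automorphisms $f$, and this set is invariant under conjugation by $H$. Hence
such an inequality holds either for all $f \in U$ or for none. We shall find
one which holds for $g$ and fails for another element of $U$.

Put $a_k = g^k(a)$. By \eqref{indep}, $a_k \le g^m(b \vee c)$ if and only if
$k \ne m$. Therefore no $a_m$ lies below a finite join of the other $a_k$. For
$x \in \LL$ let
$$
\supp(x) = \{k \in \Z : a_k \le x\}.
$$
Then $\supp(g(x)) = \supp(x) + 1$, and $x \le y$ implies
$\supp(x) \subset \supp(y)$. Put $K^+ = \langle K \cup g(K) \rangle$. Choose
$N \ge 7$ greater than the diameter of every finite nonempty set $\supp(x)$
with $x \in K^+$. For $Y \subset \{1,\ldots,6\}$ put
$$
x_Y = a_0 \vee a_N \vee \bigvee_{k \in Y} a_k,
$$
and let $J = [x_\emptyset, x_{\{1,\ldots,6\}}]$. The support of each element of
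$J$ has minimum $0$ and maximum $N$. Consequently no interval $g^k(J)$ meets
$K^+$, and elements of $g^k(J)$ and $g^m(J)$ are incomparable when $k \ne m$.

The elements $x_{\{1,5,6\}}$, $x_{\{2,4,6\}}$ and $x_{\{3,4,5\}}$ form a free
triple, as their supports show. They generate a finite sublattice of $J$. Let
$p_1,p_2,q_1,q_2$ be elements of this sublattice as in Lemma~\ref{whitman}, and
fix terms expressing them in $a_0,\ldots,a_N$. Put $p = p_1 \wedge p_2$,
$q = q_1 \vee q_2$ and
$$
D = \bigcup_{k \in \Z} g^k([p,q]).
$$
Since $[p,q] \subset J$, the set $D$ is convex, does not meet $K^+$, and
contains none of $p_1,p_2,q_1,q_2$. It is $g$-invariant, and so it contains no
$a_k$.

Let $A = \LL[D]$. This lattice is locally finite, because the homomorphism
$\theta$ has finite fibers. The elements of $K^+$ have unique preimages under
$\theta$, so $K^+$ is a sublattice of $A$. The map $g$ lifts to an automorphism
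$\alpha$ of $A$ which preserves second coordinates, and $\alpha^k(a) = a_k$.
When evaluated in $A$, our four terms again have the values $p_1,p_2,q_1,q_2$,
since these elements also have unique preimages. In $A$ we have
$$
(p,1) \le p_1 \wedge p_2, \qquad q_1 \vee q_2 \le (q,0), \qquad
(p,1) \not\le (q,0).
$$
Thus the inequality of terms $p_1 \wedge p_2 \le q_1 \vee q_2$, which holds for
$g$, fails for $\alpha$. By Lemma~\ref{transfer}, applied with
$A_0 = \langle K^+ \cup \{a_0,\ldots,a_N\} \rangle$, it fails for some
$f \in U$. This is the desired contradiction.
\end{proof}


\end{document}
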